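\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}

\title{Rainbow spanning trees by moving leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Balogh, Liu and Montgomery, and independently Pokrovskiy and Sudakov, proved that a properly edge-coloured $K_n$ always has $\Omega(n)$ edge-disjoint rainbow spanning trees. We give a short, elementary proof, in which the trees are obtained from stars by greedily moving leaves. It relies on no earlier result, and gives $\lfloor n/48\rfloor$ trees for every $n$.
\end{abstract}

\section{Introduction}\label{intro}

A subgraph of an edge-coloured graph is \emph{rainbow} if no two of its edges share a colour. In a properly edge-coloured $K_n$, all $n$ spanning stars are rainbow, but any two of them have an edge in common. How large can a family of rainbow spanning trees be if no edge is to be shared? For $n\geq 6$, the answer was conjectured to be $\lfloor n/2\rfloor$ by Brualdi and Hollingsworth~\cite{BH} when there are exactly $n-1$ colours, and by Kaneko, Kano and Suzuki~\cite{KKS} in general.

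Carraher, Hartke and Horn~\cite{CHH} found $\Omega(n/\log n)$ such trees, and Horn~\cite{Horn} found $\Omega(n)$ when there are $n-1$ colours. The first linear bounds for all proper colourings were $n/10^{12}$, by Balogh, Liu and Montgomery~\cite{BLM}, and $n/10^6$, with isomorphic trees, by Pokrovskiy and Sudakov~\cite{PS}. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} then obtained $(1-o(1))n/2$ trees, and Glock, K\"uhn, Montgomery and Osthus~\cite{GKMO} proved the Brualdi--Hollingsworth conjecture for large $n$. Recently, combining matroid intersection, random sampling and an exponential potential, Xu~\cite{Xu} obtained $(1-o(1))n/2$ trees whenever no colour has more than $n/2$ edges. Our aim is a simple proof of the linear bound, in the following form.

\begin{theorem}\label{main}
For any proper edge-colouring of $K_n$, one can find $\max\{1,\lfloor n/48\rfloor\}$ rainbow spanning trees, no two of which share an edge.
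\end{theorem}

As $\max\{1,\lfloor n/48\rfloor\}\geq n/96$, this contains the main theorem of~\cite{BLM}. For large $n$ it is weaker than the results in~\cite{MPS,Xu}, but its proof is just counting. In particular, we need neither probability, nor any form of matroid intersection, nor a grouping of the colours into classes.

We start from spanning stars and separate them one pair at a time. If the trees centred at $a$ and $b$ share the edge $ab$, then the first gives up $ab$ and takes an edge $bz$ from the second, which reattaches its leaf $z$ elsewhere. Either change may repeat a colour, and we correct this by moving one more leaf to an unused edge whose colour is missing from the tree. The only real issue is that such edges must not run out.

For colourings with $n-1$ colours, stars were modified by exchanges of this kind by Fu, Lo, Perry and Rodger~\cite{FLPR}, who found $\Omega(\sqrt n)$ trees, and by Pokrovskiy and Sudakov~\cite[Section~3]{PS}, who found $n/9-6$. Lemma~\ref{move} adapts their exchange. From~\cite{BLM} we take the notion of a rich colour, and the idea of rationing the other edges according to how far the number of rich colours falls short of $n-1$. What we add is a way to do this rationing with tokens (Lemma~\ref{spare}), which lets one greedy procedure handle every proper colouring.

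\medskip

\noindent\textbf{Organisation:} Section~\ref{sec-pre} states two lemmas and deduces Theorem~\ref{main}. We prove Lemma~\ref{spare} in Section~\ref{sec-spare} and Lemma~\ref{move} in Section~\ref{sec-move}.

\section{Preliminaries}\label{sec-pre}

\noindent\textbf{Notation.} We write $T-X$ for the graph left when a vertex, or set of vertices, $X$ is deleted from $T$. An edge is \emph{inside} a set if both its ends belong to that set. To \emph{move} a leaf $x$ of a spanning tree to an edge $xy$ is to delete the edge of the tree at $x$ and add $xy$. The result is again a spanning tree.

\medskip

Fix a properly edge-coloured $K_n$ and let $m=\lfloor n/48\rfloor$. As a spanning star is rainbow, we may assume that $m\geq 2$.

Call a colour, and each edge of that colour, \emph{rich} if the colour has at least $n/4$ edges, and \emph{poor} otherwise. Let $\ell$ be the number of rich colours and let $k=\max\{0,n-1-\ell\}$. Each vertex sees $n-1$ colours, so it lies in at least $k$ poor edges. Let each vertex choose $k$ of its poor edges and put one \emph{token} on each. An edge is \emph{marked} if it carries a token. There are $kn$ tokens, with at most two on any edge.

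On average, the edges at a vertex carry $2k$ tokens. We can therefore fix a set $A$ of $m$ vertices so that the edges meeting $A$ carry at most $2km$ tokens in total. Let $B=V(K_n)\setminus A$.

\begin{defn}
A family $(T_a)_{a\in A}$ of rainbow spanning trees, not necessarily edge-disjoint, is \emph{good} if, for each $a\in A$,
\begin{itemize}
\item[\textup{(G1)}] $T_a-a$ has at most $2m$ edges, and
\item[\textup{(G2)}] $T_a$ has at most $k$ marked edges inside $B$.
\end{itemize}
An edge is \emph{free} if it is inside $B$ and belongs to none of the trees.
\end{defn}

\begin{defn}
Let $v$ be a leaf of a tree $T$ in a good family. A free edge $e$ is \emph{spare} for $T-v$ if its colour does not appear in $T-v$, and either $e$ is rich or $T-v$ has fewer than $k$ poor edges.
\end{defn}

The tokens guarantee that spare edges are widespread.

\begin{lemma}\label{spare}
Let $v$ be a leaf of a tree $T$ in a good family. Then, at least $n/2-4m$ vertices lie in edges which are spare for $T-v$.
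\end{lemma}

From this we will deduce that any leaf can be moved, given enough edges to choose from.

\begin{lemma}\label{move}
Let $v$ be a leaf of a tree $T$ in a good family, and let $W\subseteq B\setminus\{v\}$ satisfy $|W|\geq n/2+6m$. Then, a rainbow spanning tree $T'$ can be obtained from $T$ by moving $v$ to an edge $vw$ with $w\in W$, and then possibly moving one other leaf to a free edge $e$. Moreover, if $e$ is used and is marked, then $T'$ has at most $k$ poor edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k<2m$, call the marked edges inside $B$ \emph{reserved}; otherwise, no edge is reserved. Either way, at most $2mn$ edges are reserved.

Initially, let $T_a$ be the spanning star centred at $a$, for each $a\in A$. We take the pairs $\{a,b\}\subseteq A$ in turn, and apply Lemma~\ref{move} once to $T_a$ and once to $T_b$, never allowing $vw$ to be reserved. This keeps the family good. Indeed, each tree is changed at most $m-1$ times and receives at most two edges each time, so (G1) holds. If $k\geq 2m$, then (G2) follows from (G1). If $k<2m$, then a tree can receive a marked edge inside $B$ only as the edge $e$, after which it has at most $k$ poor edges altogether, so again (G2) holds. Between pairs, we also maintain that
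\begin{itemize}
\item[$(*)$] no edge meeting $B$ lies in two of the trees and, for each $a\in A$, all the vertices in $A\setminus\{a\}$ are leaves of $T_a$.
\end{itemize}

Suppose we have reached the pair $\{a,b\}$. Let $D$ be the graph of those edges inside $B$ which are reserved or are not free. By (G1), $D$ has at most $2mn+2m^2$ edges, so at most $12m+12m^2/n\leq 13m$ vertices have degree more than $n/3$ in $D$. Also by (G1), all but at most $4m$ vertices in $B$ are leaves of $T_b$ adjacent to $b$. Let $Z\subseteq B$ be the set of these leaves with degree at most $n/3$ in $D$, so that
\[
|Z|\geq (n-m)-4m-13m\geq n/2+6m.
\]
Apply Lemma~\ref{move} to $T_a$ with $v=b$ and $W=Z$. Now $T_a$ does not contain $ab$, but it shares an edge $bz$ with $T_b$, for some $z\in Z$. As at most one free edge has been used, the number of free, unreserved edges at $z$ is still at least
\[
(n-m-1)-n/3-1\geq n/2+6m,
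\]
where we used $n/6\geq 8m\geq 7m+2$. Apply Lemma~\ref{move} to $T_b$ with $v=z$, taking $W$ to be the set of other ends of these edges. This removes $bz$ from $T_b$. Thus $bz$ has passed from $T_b$ to $T_a$, where it is the only edge at $b$, and every other new edge was free when it was added. Hence $(*)$ still holds.

No edge inside $A$ is ever added to a tree. Each such edge $ab$ began in only $T_a$ and $T_b$, and has been deleted from one of them by the end. Together with $(*)$, this shows that the final $m$ trees are edge-disjoint.
\end{proof}

\section{Finding spare edges}\label{sec-spare}

We use a missing rich colour if there is one, and count tokens if there is not.

\begin{proof}[Proof of Lemma~\ref{spare}]
Suppose first that some rich colour does not appear in $T-v$. Its edges form a matching, so at most $m$ of them meet $A$. As the trees are rainbow, at most $m$ of them lie in the trees. This leaves at least $n/4-2m$ disjoint spare edges, as required.

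Suppose then that all $\ell$ rich colours appear among the $n-2$ edges of $T-v$. Then, $k=n-1-\ell\geq 1$, and $T-v$ has exactly $k-1$ poor edges. Of the $kn$ tokens,
\begin{itemize}
\item at most $2km$ are on edges meeting $A$, by the choice of $A$,
\item at most $2km$ are on edges of the trees inside $B$, by (G2), and
\item at most $(k-1)n/2$ are on edges whose colour appears in $T-v$, as a poor colour carries fewer than $n/2$ tokens and a rich colour carries none.
\end{itemize}
At least $k(n/2-4m)$ tokens remain, and they all lie on spare edges. Each vertex placed only $k$ tokens, all on its own edges, so at least $n/2-4m$ vertices lie in spare edges.
\end{proof}

\section{Moving a leaf}\label{sec-move}

A leaf which lies in a spare edge can hand its present colour over to $v$. There are enough such leaves for the pigeonhole principle to apply.

\begin{proof}[Proof of Lemma~\ref{move}]
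Say $T=T_a$, and root $T$ at $a$. Each vertex in $B$ which is not a leaf is joined to a child by an edge of $T-a$, so, by (G1), there are at most $2m$ such vertices. Let $X$ be the set of leaves of $T$, other than $v$, which lie in an edge that is spare for $T-v$. As spare edges are inside $B$, Lemma~\ref{spare} gives $|X|\geq n/2-6m-1$. Therefore, $T-v-X$ has $n-2-|X|<|W|$ edges. The edges from $v$ to $W$ have distinct colours, so one of them, $vw$ say, has a colour which does not appear in $T-v-X$.

Move $v$ to $vw$. If the resulting tree is rainbow, we are done. If not, then $vw$ has the same colour as the edge of $T$ at some $x\in X$. As the colouring is proper, $w\neq x$, so $x$ is still a leaf. Move $x$ to a spare edge $e$ containing it, and call the result $T'$. The colours of $T'$ are those of $T-v$ together with that of $e$, so $T'$ is rainbow. Finally, if $e$ is marked, then it is poor, so $T-v$ has fewer than $k$ poor edges, and $T'$ has at most $k$.
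\end{proof}

\end{document}
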